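\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\cD{\overline{\mathbb D}}
\newcommand\p{\mathbf p}
\newcommand\ct{\mathbin{\lrcorner}}
\newcommand\B{\mathcal B}

\begin{document}

\title[Uniform Approximation for Elliptic Equations]{Uniform Approximation on Arbitrary Compact Plane Sets for Elliptic Equations with Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M. Mazalov proved in 2004 that a function continuous on a compact set $K\subset\C$ and bianalytic in its interior is a uniform limit of functions bianalytic near $K$, whatever the set $K$ may be. In 2008 he extended this to homogeneous elliptic operators with constant coefficients and a locally bounded fundamental solution. We determine all scalar elliptic operators with smooth coefficients in the plane that have this property. They are the operators of order at least three, together with the second order operators that are not properly elliptic.
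\end{abstract}
\maketitle

\section{\textbf{Introduction}}

Let $\Omega$ be a connected open subset of $\C=\R^2$, and let
\[
L=\sum_{|\alpha|\le m}a_\alpha(z)\partial^\alpha
\]
be a differential operator of order $m\ge1$ with complex coefficients $a_\alpha\in C^\infty(\Omega)$. We assume throughout that $L$ is \textit{elliptic}, that is,
\[
a(z,\xi):=\sum_{|\alpha|=m}a_\alpha(z)\xi^\alpha\ne0\quad\text{for } z\in\Omega,\ \xi\in\R^2\setminus\{0\}.
\]
The polynomial $t\mapsto a(z,(t,1))$ then has $m$ roots, none of them real. We call $L$ \textit{one-sided} if they all lie on the same side of the real axis. By continuity, this property does not depend on $z$ and survives rotations of the coordinates. A second order operator is one-sided exactly when it is not properly elliptic. Thus $\bar\partial^2$ is one-sided and the Laplacian is not.

For a compact set $K\subset\Omega$ with interior $\operatorname{int}(K)$, let $R_L(K)$ be the closure in $C(K)$ of the functions that satisfy $Lu=0$ in some neighborhood of $K$, and put
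\[
A_L(K)=\{f\in C(K):\ Lf=0\text{ in }\operatorname{int}(K)\}.
\]
Clearly $R_L(K)\subset A_L(K)$. The uniform approximation problem for $L$ asks when the two spaces coincide.

For $L=\bar\partial$ the answer is Vitushkin's criterion in terms of analytic capacity \cite{vit}. For the Laplacian it is the criterion of Keldysh and Deny in terms of thinness. In both cases equality fails for some sets $K$. The study of general elliptic operators, including those with variable coefficients, goes back to Browder \cite{bro}. The book \cite{tar} and the survey \cite{mpf} describe the later development.

The operator $\bar\partial^2$ behaves differently. Equality was proved by Trent and Wang \cite{tw} when $K$ is nowhere dense, and by Carmona \cite{car} when $\C\setminus K$ is connected. Verdera \cite{ver} obtained the approximation of Dini continuous functions on an arbitrary $K$. His conjecture that continuity is enough was confirmed by Mazalov \cite{m04}.

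\begin{theorem}[Mazalov 2004]\label{M04}
If $L=\bar\partial^2$, then $R_L(K)=A_L(K)$ for every compact set $K\subset\C$.
\end{theorem}

Four years later he found the general statement for homogeneous operators with constant coefficients \cite{m08}.

\begin{theorem}[Mazalov 2008]\label{M08}
Let $L$ be a homogeneous elliptic operator in the plane with constant coefficients and a locally bounded fundamental solution. Then $R_L(K)=A_L(K)$ for every compact set $K\subset\C$.
\end{theorem}

As far as we know, the corresponding problem for variable coefficients has remained open, even for the equation $\sum\partial_i\partial_j(C_{ijkl}(z)\partial_k\partial_lu)=0$ of an anisotropic plate. Freezing the coefficients does not reduce it to Theorem \ref{M08}, because the error is a singular integral operator of order zero, and such operators are unbounded in the uniform norm. Nor can a change of variables make several characteristic roots constant at once. Our main theorem solves the problem.

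\begin{TheoremA}
Let $L$ be an elliptic operator of order $m$ with smooth coefficients in $\Omega$. The following are equivalent.

(a) $R_L(K)=A_L(K)$ for every compact set $K\subset\Omega$.

(b) $R_L(K)=C(K)$ for every nowhere dense compact set $K\subset\Omega$.

(c) Either $m\ge3$, or $m=2$ and $L$ is one-sided.
\end{TheoremA}

As an application we describe the rational modules with a smooth nondegenerate generator, which were studied in \cite{car} under restrictions on $K$. Let $\operatorname{Rat}(K)$ denote the rational functions with poles outside $K$.

\begin{TheoremB}
Let $K\subset\C$ be compact, let $n\ge1$, and let $g$ be smooth near $K$ with $\bar\partial g\ne0$ on $K$. A function $f\in C(K)$ lies in the uniform closure of $\sum_{j=0}^ng^j\operatorname{Rat}(K)$ if and only if $f=\sum_{j=0}^ng^jf_j$ in $\operatorname{int}(K)$, with each $f_j$ analytic there.
\end{TheoremB}

We do not use Theorems \ref{M04} and \ref{M08}, so the argument also gives a new proof of them. The idea that singular integrals on Lipschitz graphs govern this problem is Mazalov's. He uses them in a refinement of Vitushkin's constructive scheme. We work instead with the potential of an annihilating measure, as in \cite{tw} and \cite{ver}, and cut it off near $\partial K$, as in spectral synthesis for Sobolev spaces \cite[Chapter 9]{ah}. The new ingredient is a covering of the complement of $K$ by small discs, chosen by a stopping time, for which the cost of the cut-off can be controlled.

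Section 2 collects facts about fundamental solutions and singular integrals. In section 3 we represent the potential of an annihilating measure and estimate it on a single disc. Section 4 contains the stopping time argument (Lemma \ref{Local}), and section 5 assembles the covering (Proposition \ref{Cover}). Theorems A and B are proved in section 6.

\section{\textbf{Preliminaries}}

We write $\D(x,r)$ and $\cD(x,r)$ for open and closed discs, $\mathcal H^1$ for length, and $\|\sigma\|$ for the total variation of a measure $\sigma$. The symbol $D^jF$ stands for the symmetric tensor of all partial derivatives of $F$ of order $j$. The contraction of a symmetric tensor $S$ with $e\in\R^2$ is denoted by $e\ct S$, so that $\partial_eD^jF=e\ct D^{j+1}F$.

Until section 6 we assume $m\ge2$. Let $L^t$ be the formal transpose of $L$. Its principal part is $b(z,\partial)$, where $b=(-1)^ma$. For $y\in\Omega$ put
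\[
E(y,z)=\frac1{4\pi^2(m-2)!}\int_{|\xi|=1}\frac{(z\cdot\xi)^{m-2}\log|z\cdot\xi|}{b(y,\xi)}\,d\mathcal H^1(\xi),
\]
where $z\cdot\xi$ is the real inner product. This is the classical plane wave formula \cite{john}. In the sense of distributions,
\begin{equation}\label{Fund}
b(y,\partial_z)E(y,z)=\frac1{4\pi^2}\Delta_z\int_{|\xi|=1}\log|z\cdot\xi|\,d\mathcal H^1(\xi)=\delta_0 .
\end{equation}
We have $E(y,z)=p(y,z)\log|z|+q(y,z)$, where $p$ is a homogeneous polynomial of degree $m-2$ in $z$, and $q$ is positively homogeneous of degree $m-2$ in $z$. Both are smooth in $(y,z)$ for $z\neq0$, since on the unit circle they are convolutions of $1/b(y,\cdot)$ with integrable functions. Also $E(y,-z)=(-1)^mE(y,z)$. Set
\[
E_r(y,z)=p(y,z)\log\frac{|z|}r+q(y,z),\qquad
\p(y)=\frac1{4\pi^2}\int_{|\xi|=1}\frac{\xi^{\otimes(m-2)}}{b(y,\xi)}\,d\mathcal H^1(\xi).
\]
Derivatives of kernels are always taken in the second variable. Then $\p=D^{m-2}p$. By homogeneity, for $0<|z|\le10r$ and locally uniformly in $y$,
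\begin{equation}\label{Kernel}
\begin{aligned}
D^jE_r(y,z)&=O(r^{m-2-j})\qquad(0\le j\le m-3),\\
D^{m-2}E_r(y,z)&=\p(y)\log\frac{|z|}r+O(1).
\end{aligned}
\end{equation}
The kernel
\[
k(y,z):=D^{m-1}E(y,z)=D^{m-1}E_r(y,z)
\]
is odd and homogeneous of degree $-1$ in $z$.

\begin{lemma}\label{LogTerm}
Let $y\in\Omega$.

(a) If $L$ is one-sided, then $\p(y)=0$.

(b) If $L$ is not one-sided and $m=2$, then $\p(y)\ne0$.

(c) If $L$ is not one-sided and $m\ge3$, then $e\ct\p(y)\ne0$ for every unit vector $e\in\R^2$.
\end{lemma}

\begin{proof}
Write $b(t)=b(y,(t,1))$. The substitution $t=\xi_1/\xi_2$ shows that the components of $2\pi^2\p(y)$ are the integrals $\int_\R t^j\,dt/b(t)$ for $0\le j\le m-2$. The residue theorem gives (a) and (b).

For (c), rotate the coordinates so that $e=(0,1)$. The components of $2\pi^2e\ct\p(y)$ are then the integrals with $j\le m-3$. Choose a half-plane that contains at most half of the roots. Write $b=b_1b_2$, where $b_1$ is monic and has exactly the roots of $b$ in that half-plane. Its degree $l$ satisfies $1\le l\le m/2$, so $l-1\le m-3$. Let $P$ be the remainder of $t^{l-1}b_2$ modulo $b_1$, so that $\deg P\le m-3$. At the roots of $b_1$, the function $P/b$ has the same residues as $t^{l-1}/b_1$, and their sum is $1$. Hence $\int_\R P\,dt/b=\pm2\pi i\neq0$.
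\end{proof}

For a complex measure $\sigma$ with compact support in $\Omega$, define
\[
T_*\sigma(z)=\sup_{\rho>0}\Big|\int_{|y-z|>\rho}k(y,z-y)\,d\sigma(y)\Big|,\qquad
\mathcal M\sigma(z)=\sup_{\rho>0}\frac{|\sigma|(\D(z,\rho))}\rho .
\]

\begin{theorem}\label{Weak}
Let $X\subset\Omega$ be compact. There is a constant $C$ such that
\[
\mathcal H^1(\{z\in\Gamma:\ T_*\sigma(z)+\mathcal M\sigma(z)>t\})\le C\|\sigma\|/t
\]
for all $t>0$, all measures $\sigma$ on $X$, and all rotated Lipschitz graphs $\Gamma$ with Lipschitz constant at most $1$.
\end{theorem}

\begin{proof}
The estimate for $\mathcal M$ follows from the Vitali covering lemma. For $T_*$ we use two known results. First, a smooth odd kernel $k_0(z)$, homogeneous of degree $-1$, defines a bounded singular integral operator on $L^2(\mathcal H^1|_\Gamma)$. The norm is at most a constant times the $C^{n_0}$ norm of $k_0$ on the unit circle, for some absolute $n_0$ (\cite{cmm}, \cite{cdm}; see also \cite[Section 1]{mt}). Second, $L^2$ boundedness implies that the maximal operator maps all finite measures in the plane boundedly into $L^{1,\infty}(\mathcal H^1|_\Gamma)$, with a corresponding bound \cite[Theorem 2.21]{tol}.

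Now expand $k(y,z)=\sum_{n\text{ odd}}k_n(y)z^n/|z|^{n+1}$. By smoothness, $|k_n|\le C|n|^{-n_0-4}$ on $X$. Apply the quoted results to the kernel $z^n/|z|^{n+1}$ and the measure $k_n\sigma$ at the level $t/(10n^2)$, and sum over $n$.
\end{proof}

We also need the partition of unity of Harvey and Polking \cite[Lemma 3.1]{hp}.

\begin{lemma}\label{HP}
Let $\{Q_i\}$ be finitely many closed dyadic squares with disjoint interiors and side lengths $\ell_i$. There are functions $\varphi_i\in C^\infty(\C)$, supported in $\frac32Q_i$, such that $\sum\varphi_i=1$ on $\bigcup Q_i$ and $|D^j\varphi_i|\le C_j\ell_i^{-j}$ for $j\ge0$. The constants $C_j$ are absolute.
\end{lemma}

\section{\textbf{Potentials of annihilating measures}}

In sections 3--5 we assume that $L$ satisfies condition (c) of Theorem A. We fix a compact set $K\subset\Omega$ and a complex measure $\mu$ on $K$ that annihilates $R_L(K)$. No unique continuation property of $L$ or $L^t$ is needed.

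\begin{lemma}\label{Psi}
There is a distribution $\psi$ supported in $K$ such that $L^t\psi=\mu$.
\end{lemma}

\begin{proof}
Let $X_n\subset\Omega$ be compact neighborhoods of $K$ that decrease to $K$. Let $H_n$ consist of the elements of the Sobolev space $H^{m-2}(\R^2)$ that are supported in $X_n$. By the elliptic estimate and Rellich's theorem, $L^t:H_n\to H^{-2}(\R^2)$ has finite dimensional kernel and closed range. If $u\in H^2(\R^2)$ annihilates this range, then $Lu=0$ in $\operatorname{int}(X_n)$, so $\int u\,d\mu=0$. As $\mu\in H^{-2}(\R^2)$, it follows that $\mu$ belongs to the range.

The sets $\{\psi\in H_n:L^t\psi=\mu\}$ therefore form a decreasing sequence of nonempty finite dimensional affine spaces. Such a sequence is eventually constant, and any element of its intersection will do.
\end{proof}

\begin{lemma}\label{Rep}
There are $\psi_0\in C^\infty(\C)$ and a finite measure $\nu$ with compact support in $\Omega$ such that
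\[
\psi(z)=\psi_0(z)+\int E(y,z-y)\,d\nu(y).
\]
Outside $K$ the measure $\nu$ has a smooth density. In particular, the derivatives of $\psi$ of order at most $m-1$ are integrable functions.
\end{lemma}

\begin{proof}
We use the basic calculus of pseudodifferential operators \cite[Chapter 7]{tay}. Let $\chi$ be a test function equal to $1$ near $0$. By \eqref{Fund}, the Fourier transform of $\chi E(y,\cdot)$ equals $1/b(y,i\xi)$ for $|\xi|\ge1$, up to a symbol of order $-\infty$. Hence $E(y,z-y)$ differs by a smooth function from the kernel of a properly supported elliptic operator $\mathcal E$ of order $-m$ on $\Omega$. The principal symbol of $\mathcal E$ is the inverse of that of $L^t$.

Let $\mathcal Q$ and $\mathcal P$ be properly supported parametrices of $\mathcal E$ and $L^t$, respectively, and put $\nu=\mathcal Q\psi$. Then $\nu$ has compact support, $\nu$ is smooth outside $K$, and $\psi-\mathcal E\nu$ is smooth. Modulo smooth functions,
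\[
\nu=\mu+(\mathcal Q-L^t)\mathcal P\mu .
\]
The operator $(\mathcal Q-L^t)\mathcal P$ has order $-1$, so its kernel is $O(1/|z-y|)$ locally. It therefore maps $\mu$ to an integrable function, and $\nu$ is a finite measure. The difference $\psi-\int E(y,\cdot-y)\,d\nu(y)$ is smooth in $\Omega$ and also off $K\cup\operatorname{spt}\nu$, so it is smooth everywhere.
\end{proof}

Fix an open set $U$ that contains $K\cup\operatorname{spt}\nu$ and has compact closure in $\Omega$. Put
\[
G=U\setminus K,\qquad\lambda=|\mu|+|\nu|,\qquad\lambda(x,r)=\lambda(\cD(x,4r)).
\]
The set $G$ is open, $\psi=0$ on $G$, and $\partial K\subset\overline G$. From here on, the positive constants $C$ and $c$, and those implied by $O(\cdot)$, may depend on $L$ and on the objects just fixed. They never depend on the points and radii under consideration.

For $x\in G$ and $0<r\le1$, define
\[
h_{x,r}(z)=\psi(z)-\int_{|y-x|\le4r}E_r(y,z-y)\,d\nu(y).
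\]
Since $E-E_r$ is a polynomial of degree at most $m-2$ in the second variable, $h_{x,r}$ is smooth in $\D(x,4r)$, and there
\begin{equation}\label{Top}
D^{m-1}h_{x,r}(z)=D^{m-1}\psi_0(z)+\int_{|y-x|>4r}k(y,z-y)\,d\nu(y).
\end{equation}
Near each point of $G$, the function $\psi$ vanishes and $\nu$ has bounded density. So for $z\in G\cap\D(x,4r)$ and $j\le m-2$,
\begin{equation}\label{Low}
D^jh_{x,r}(z)=-\int_{|y-x|\le4r}D^jE_r(y,z-y)\,d\nu(y).
\end{equation}

\begin{definition}
For $x\in G$ and $0<r\le1$, the \textit{cost} of the disc $\cD(x,r)$ is
\[
N(x,r)=|\mu|(\D(x,2r))+\sum_{j=0}^{m-1}r^{j-m}\int_{\D(x,2r)}|D^j\psi| .
\]
For a finite family $\B$ of such discs, $N(\B)$ is the sum of their costs. We also put
\[
A(x,r)=D^{m-2}h_{x,r}(x),\qquad
\Theta(x,r)=r\sup_{\D(x,3r)}|D^{m-1}h_{x,r}|+\lambda(x,r),
\]
and
\[
d(x,r)=\sup\{|x'-x|:\ x'\in G\cap\cD(x,r)\}.
\]
\end{definition}

Because $G$ is open, $0<d(x,r)\le r$. The discs $\cD(x,r)$ and $\cD(x,d(x,r))$ contain the same points of $G$. Part (c) of the next lemma is the only place where condition (c) of Theorem A is used, apart from the assumption $m\ge2$.

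\begin{lemma}\label{Disc}
Let $x\in G$ and $0<r\le1$.

(a) $N(x,r)\le C(|A(x,r)|+\Theta(x,r))$.

(b) If $0<d\le r$, then
\[
|A(x,r)-A(x,d)|\le C\lambda(x,r)\Big(1+\log\frac rd\Big),\quad
\Theta(x,d)\le\frac dr\,\Theta(x,r)+C\lambda(x,r).
\]

(c) If $d=d(x,r)$, then $|A(x,d)|+N(x,d)\le C\Theta(x,d)$. In particular, $N(x,d)\le C\Theta(x,r)$.
\end{lemma}

\begin{proof}
(a): By \eqref{Kernel} and \eqref{Low},
\begin{equation}\label{Jets}
|D^jh_{x,r}(z)|\le Cr^{m-2-j}\lambda(x,r)\quad\text{for }z\in G\cap\D(x,4r),\ j\le m-3.
\end{equation}
Taylor's formula at $x$ now gives $|D^jh_{x,r}|\le Cr^{m-2-j}(|A(x,r)|+\Theta(x,r))$ on $\D(x,2r)$ for all $j\le m-1$. For $|y-x|\le4r$ and $j\le m-1$, the integral of $|D^jE_r(y,\cdot-y)|$ over $\D(x,2r)$ is at most $Cr^{m-j}$. So $\psi-h_{x,r}$ contributes at most $C\lambda(x,r)$ to the cost.

(b): Compare the two integrals \eqref{Low} with $z=x$ and $j=m-2$. For $|y-x|\le4d$ the integrands differ by $\p(y)\log(r/d)$. For $4d<|y-x|\le4r$ the remaining integrand is $O(1+\log(r/d))$. This gives the first inequality. The second follows from \eqref{Top}, since $|k(y,z-y)|\le C/d$ when $|z-x|<3d$ and $|y-x|>4d$.

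(c): By (a) and (b), it is enough to estimate $A=A(x,d)$. The function $\p$ is Lipschitz on $\overline U$, so \eqref{Kernel} and \eqref{Low} give
\[
A=\zeta\,\p(x)+O(\lambda(x,d)),\qquad\zeta=-\int_{|y-x|\le4d}\log\frac{|x-y|}d\,d\nu(y).
\]
If $L$ is one-sided, then $\p=0$ and we are done. Otherwise $m\ge3$. Choose $x'\in G$ with $d/2\le|x'-x|\le d$, and let $e=(x'-x)/|x'-x|$. By Taylor's formula,
\[
D^{m-3}h_{x,d}(x')-D^{m-3}h_{x,d}(x)=(x'-x)\ct A+O(d\,\Theta(x,d)).
\]
By \eqref{Jets}, the left side is $O(d\,\lambda(x,d))$. Thus $|e\ct A|\le C\Theta(x,d)$. Lemma \ref{LogTerm} (c) and compactness give $|e\ct\p(x)|\ge c$. Therefore $|\zeta|\le C\Theta(x,d)$, and the same bound holds for $|A|$.
\end{proof}

\section{\textbf{Stopping discs and a Lipschitz graph}}

We first treat a region where $D^{m-1}\psi$ is close to a nonzero constant, apart from the contribution of the nearby part of $\nu$. All covering discs below are closed and have their centers in $G$.

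\begin{lemma}\label{Local}
There is $\eta\in(0,1)$ with the following property. Let $w\in\C$ and $0<s\le1$. Let $V\ne0$ be a symmetric tensor of order $m-1$, and put $t=|V|$. Let $\nu'$ and $\lambda'$ be the restrictions of $\nu$ and $\lambda$ to $\D(w,s)$, and put $G'=G\cap\D(w,s/10)$. Suppose that
\begin{equation}\label{Hyp}
\Big|D^{m-1}h_{x,r}(z)-V-\int_{|y-x|>4r}k(y,z-y)\,d\nu'(y)\Big|\le\eta t
\end{equation}
whenever $x\in G'$, $r\le s/10$, and $z\in\D(x,3r)$.

Then for every sufficiently small $\epsilon>0$, there are finite families $\B$ and $\B'$ of discs that together cover $G'$, such that
\[
N(\B)\le C\|\lambda'\|,\qquad N(\B')\le Cst .
\]
All the radii are at most $s$, and the radii in $\B'$ are at most $C\epsilon$.
\end{lemma}

\begin{proof}
We shall choose $\eta$, a large constant $M\ge4$, and then a small constant $\kappa>0$.

Suppose first that $\|\lambda'\|\ge\kappa st$. By \eqref{Hyp}, $\Theta(x,s/10)\le C\|\lambda'\|/\kappa$ for $x\in G'$. Cover $G'$ by a bounded number of discs $\cD(x,s/10)$ with $x\in G'$, and shrink each radius to $d(x,s/10)$. By Lemma \ref{Disc} (c), the resulting family serves as $\B$, with $\B'$ empty.

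From now on $\|\lambda'\|<\kappa st$. In Steps 1--3 the constants do not depend on $\eta$, $M$, or $\kappa$.

\smallskip
\textit{Step 1: the stopping radius.} For $x\in G'$ and $r>0$ put
\[
\Phi(x,r)=\Big|\int_{|y-x|>4r}k(y,x-y)\,d\nu'(y)\Big|+\frac{\lambda'(\cD(x,4r))}r .
\]
Then $\Phi(x,r)\le C\|\lambda'\|/r$. Let $r(x)$ be the largest of the numbers $r=2^j\epsilon$, $j\ge0$, for which $\Phi(x,r)>\eta t$. If there is none, let $r(x)=\epsilon$. We have $r(x)\le\max(\epsilon,C\kappa s/\eta)$. So if $\kappa$ is small in terms of $\eta$ and $M$, and $\epsilon$ is small, then
\[
\epsilon\le r(x)\le s/(100M).
\]

Every $r\ge r(x)$ satisfies $r<2^j\epsilon\le2r$ for some $j$, and $\Phi(x,2^j\epsilon)\le\eta t$ for this $j$. Hence $\Phi(x,r)\le C\eta t$ for all $r\ge r(x)$. For such $r$, replacing $k(y,x-y)$ by $k(y,z-y)$ with $z\in\D(x,3r)$ changes the integral in $\Phi(x,r)$ by at most
\[
Cr\int_{|y-x|>4r}\frac{d\lambda'(y)}{|y-x|^2}\le C\eta t .
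\]
Combining this with \eqref{Hyp}, we get for $r(x)\le r\le s/10$
\begin{equation}\label{Above}
\sup_{\D(x,3r)}|D^{m-1}h_{x,r}-V|\le C\eta t,\quad\lambda(x,r)\le C\eta tr,\quad\Theta(x,r)\le Ctr .
\end{equation}
Apply Lemma \ref{Disc} (b) to successive doublings of the radius and sum the geometric series. In the same range of $r$, this gives
\begin{equation}\label{AAbove}
|A(x,r)-A(x,r(x))|\le C\eta tr .
\end{equation}

\smallskip
\textit{Step 2: isolated points and flat points.} For $x\in G'$ write $r=r(x)$ and $d=d(x,4r)$. Call $x$ \textit{isolated} if $d<r$ and $\lambda(x,r)>td$. Otherwise call $x$ \textit{flat}.

If $x$ is isolated, then Lemma \ref{Disc} (b), (c) and \eqref{Above} give
\[
N(x,d)\le C(td+\lambda(x,r))\le C\lambda'(\cD(x,4r)).
\]
By the Besicovitch covering theorem, the isolated points are covered by a family of discs $\cD(x,4r(x))$ with isolated centers and bounded overlap. The family is finite because the radii are at least $\epsilon$. Shrinking each radius to the corresponding $d$ loses no point of $G$. We put the shrunken discs into $\B$. Their total cost is at most $C\|\lambda'\|$.

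If $x$ is flat, we claim that
\begin{equation}\label{Flat}
|A(x,r(x))|\le Ct\,r(x).
\end{equation}
When $d\ge r$, Lemma \ref{Disc} (c) and \eqref{Above} give $|A(x,d)|\le Ctd\le Ctr$, and \eqref{Flat} follows from \eqref{AAbove}. When $d<r$, we have $\lambda(x,r)\le td$. Then Lemma \ref{Disc} (b), (c) give $|A(x,d)|\le Ctd$, and hence
\[
|A(x,r)|\le Ctd\Big(1+\log\frac rd\Big)\le Ctr.
\]

\smallskip
\textit{Step 3: a cone condition.} Let $x$ and $x'$ be flat points with
\[
\rho:=|x'-x|\ge M(r(x)+r(x')).
\]
Put $r=\rho/2$ and $e=(x'-x)/\rho$. Then $r(x)\le r\le s/10$ and $r(x')\le r/2$. By \eqref{Above},
\[
D^{m-2}h_{x,r}(x')=A(x,r)+\rho\,e\ct V+O(\eta t\rho).
\]
On the other hand, $\cD(x',2r)\subset\cD(x,4r)\subset\cD(x',6r)$. So \eqref{Low} and \eqref{Kernel} show that
\[
D^{m-2}h_{x,r}(x')=A(x',r/2)+O(\lambda(x,r))=A(x',r/2)+O(\eta t\rho).
\]
Using \eqref{AAbove} and \eqref{Flat} at both points, we conclude that
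\[
|e\ct V|\le C(\eta+M^{-1})t .
\]
The real linear map $v\mapsto v\ct V$ has norm at least $ct$. Hence there is a unit vector $e_0$, depending only on $V$, such that $|v\ct V|\ge ct|v\cdot e_0|$ for all $v\in\R^2$. We now fix $\eta$ so small and $M$ so large that these two inequalities force
\begin{equation}\label{Cone}
|(x'-x)\cdot e_0|\le\tfrac12|x'-x| .
\end{equation}
Then we fix $\kappa$ as required in Step 1.

\smallskip
\textit{Step 4: covering the flat points.} By the Vitali covering lemma there are finitely many flat points $x_j$, with $r_j=r(x_j)$, such that the discs $\D(x_j,Mr_j)$ are disjoint and the discs $B_j=\cD(x_j,5Mr_j)$ cover all flat points. By Lemma \ref{Disc} (a), \eqref{Above}, \eqref{AAbove}, and \eqref{Flat}, the cost of $B_j$ is at most $Ctr_j$.

By \eqref{Cone}, the points $x_j$ lie on a graph $\Gamma$ over the line $e_0^\perp$ with Lipschitz constant at most $1$. The sets $\Gamma\cap\D(x_j,r_j)$ are disjoint, lie in $\D(w,s)$, and have length at least $r_j$. Hence $\sum r_j\le Cs$. Let $\B'$ consist of the discs $B_j$ with $r_j=\epsilon$. Then $N(\B')\le Cst$.

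For the other indices, $\Phi(x_j,r_j)>\eta t$. If $|z-x_j|<r_j$, the size and smoothness of $k$ give
\[
\Phi(x_j,r_j)\le T_*\nu'(z)+C\mathcal M\lambda'(z).
\]
Therefore, by Theorem \ref{Weak},
\[
\sum_{r_j>\epsilon}r_j\le\mathcal H^1(\{z\in\Gamma:\ T_*\nu'(z)+C\mathcal M\lambda'(z)>\eta t\})\le C\|\lambda'\|/t .
\]
So these discs $B_j$ have total cost at most $C\|\lambda'\|$. Adding them to $\B$ completes the proof.
\end{proof}

\section{\textbf{A covering of the complement of $K$}}

\begin{proposition}\label{Cover}
For each $\delta\in(0,\frac12)$ there is a number $C_\delta$ with the following property. For every sufficiently small $\epsilon>0$, there are finite families $\B$ and $\B'$ of discs that together cover $G$, such that
\[
N(\B)\le C,\qquad N(\B')\le C_\delta .
\]
All the radii are at most $2\delta$, and the radii in $\B'$ are at most $C\epsilon$. The constant $C$ does not depend on $\delta$ or $\epsilon$.
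\end{proposition}

\begin{proof}
Consider the squares $Q$ of a grid of mesh $\delta$ that meet $G$. For each of them choose $z_Q\in Q\cap G$ and put
\[
\tau_Q=\delta^2+\int\Big(\frac{\delta^3}{(\delta+|y-z_Q|)^3}+\frac{\delta^2}{\delta+|y-z_Q|}\Big)\,d\lambda(y).
\]
Since $G$ is bounded, $\sum_Q\tau_Q\le C$. It is therefore enough to cover each $G\cap Q$ by families as in the statement with $N(\B)\le C\tau_Q$. Fix $Q$ and write $\tau=\tau_Q$ and $Q^*=\cD(z_Q,20\delta)$. Note that $\lambda(Q^*)\le C\tau$.

\smallskip
\textit{Step 1: the distant part of $\nu$.} Let
\[
S_0=\int_{\C\setminus Q^*}D^mE(y,z_Q-y)\,d\nu(y).
\]
For a symmetric tensor $S$ of order $m$, put $b(y)\cdot S=\sum_{|\alpha|=m}b_\alpha(y)S_\alpha$, where $b_\alpha=(-1)^ma_\alpha$. By \eqref{Fund}, $b(y)\cdot D^mE(y,z)=0$ for $z\ne0$. Since the $b_\alpha$ are Lipschitz on $\overline U$,
\[
|b(z_Q)\cdot S_0|\le C\int_{\C\setminus Q^*}\frac{d\lambda(y)}{|y-z_Q|}\le\frac{C\tau}{\delta^2}.
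\]
Subtracting a multiple of $(1,0)^{\otimes m}$ from $S_0$, we obtain a tensor $S$ with $b(z_Q)\cdot S=0$ and $|S-S_0|\le C\tau/\delta^2$.

If $e$ is a unit vector and $e\ct S=0$, then $S$ is a multiple of $n^{\otimes m}$, where $n$ is a unit normal to $e$. By ellipticity, $b(z_Q)\cdot S=0$ then forces $S=0$. A compactness argument now gives, with $c$ independent of $Q$,
\begin{equation}\label{Inj}
|v\ct S|\ge c|S||v|\quad\text{for all }v\in\R^2 .
\end{equation}

In \eqref{Top}, expand the integral over $\C\setminus Q^*$ to first order at $z_Q$, and use $D^{m-1}\psi_0(z)=D^{m-1}\psi_0(z_Q)+O(\delta)$. We obtain an affine function $F(z)=F(z_Q)+(z-z_Q)\ct S$ such that
\begin{equation}\label{Affine}
D^{m-1}h_{x,r}(z)=F(z)+O(\tau/\delta)+\int_{Q^*\setminus\cD(x,4r)}k(y,z-y)\,d\nu(y)
\end{equation}
for all $x\in G\cap\D(z_Q,2\delta)$, $r\le2\delta$, and $z\in\D(x,3r)$.

Let $\theta>0$ be a small constant, to be fixed in Step 2. Define
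\[
s(z)=\min(\delta,\ \theta|F(z)|/|S|),
\]
with $s\equiv\delta$ if $S=0$. Call $w\in Q$ \textit{good} if $s(w)|F(w)|\ge\tau/\theta$, and \textit{bad} otherwise.

\smallskip
\textit{Step 2: good points.} For small $\theta$, the function $s$ has Lipschitz constant at most $\frac12$. It has a positive lower bound on the good points, because $F$ is bounded on $Q$. Choose a maximal family of good points $w_i$, with $s_i=s(w_i)$, for which the discs $\D(w_i,s_i/30)$ are disjoint. This family is finite. By the Lipschitz bound, the discs $\D(w_i,s_i/10)$ cover the good points, and the discs $\D(w_i,s_i)\subset Q^*$ have bounded overlap.

We apply Lemma \ref{Local} with $w=w_i$, $s=s_i$, and $V=F(w_i)$. The points $z$ in \eqref{Hyp} are at distance at least $s_i/2$ from $Q^*\setminus\D(w_i,s_i)$. So by \eqref{Affine}, the left side of \eqref{Hyp} is at most
\[
C(|S|s_i+\tau/\delta+\tau/s_i)\le C\theta|F(w_i)|,
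\]
with $C$ independent of $\theta$. Fix $\theta$ so small that $C\theta\le\eta$. The lemma then covers the good points of $G\cap Q$ by families $\B$ and $\B'$ with
\[
N(\B)\le C\sum_i\lambda(\D(w_i,s_i))\le C\tau,\qquad N(\B')\le C\sum_is_i|F(w_i)| .
\]
The last sum is finite and does not depend on $\epsilon$.

\smallskip
\textit{Step 3: bad points.} Put $\rho=\min(\delta,(\tau/|S|)^{1/2})$, so that $|S|\le\tau/\rho^2$. At a bad point, either $\delta|F|<\tau/\theta$ or $|F|^2<\tau|S|/\theta^2$. In both cases $|F|\le\tau/(\theta\rho)$.

Any two bad points are within distance $C\rho$ of each other. This is obvious if $\rho=\delta$. If $\rho<\delta$, then $|S|=\tau/\rho^2$ and it follows from \eqref{Inj}. Hence, if $x\in G\cap Q$ is bad, all bad points lie in $\cD(x,r)$ for some $r\le\min(2\delta,C\rho)$. By \eqref{Affine},
\[
\Theta(x,r)\le Cr\big(|F(x)|+r|S|+\tau/\delta\big)+C\lambda(Q^*)\le C\tau .
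\]
By Lemma \ref{Disc} (c), the single disc $\cD(x,d(x,r))$ covers the bad points of $G\cap Q$ at a cost of at most $C\tau$. We add it to $\B$.
\end{proof}

\section{\textbf{Proof of Theorem A and Theorem B}}

\begin{proof}[Proof of Theorem A]
(c)$\Rightarrow$(a): Let $f\in A_L(K)$ and let $\mu$ annihilate $R_L(K)$. By the Hahn--Banach theorem it suffices to prove that $\int f\,d\mu=0$. Extend $f$ to a continuous function on $\C$ with compact support, and put
\[
\omega(r)=r^m\|f\|_\infty+\sup_{|z-z'|\le2r}|f(z)-f(z')| .
\]
Let $\psi$ and $G$ be as in section 3, and take $\B$ and $\B'$ from Proposition \ref{Cover}. These finitely many closed discs cover $\overline G$, and hence $\partial K$.

For each disc $\cD(x,r)$ in $\B\cup\B'$, take the closed dyadic squares with side length in $(r/8,r/4]$ that meet it. Their number is bounded, and they cover a neighborhood of the disc. Let $\{Q_i\}$ be the maximal squares among all those obtained. Assign to each $Q_i$ one disc $\cD(x_i,r_i)$ from which it came. Then $\frac32Q_i\subset\D(x_i,2r_i)$, and each disc is assigned a bounded number of times. Let $\varphi_i$ be the functions of Lemma \ref{HP}.

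The function $(1-\sum\varphi_i)\psi$ has compact support in $\operatorname{int}(K)$, where $f$ is a smooth solution of $Lf=0$. Therefore
\[
\int f\,d\mu=\sum_i\langle L^t(\varphi_i\psi),f\rangle .
\]
By the Leibniz rule, $L^t(\varphi_i\psi)=\varphi_i\mu+[L^t,\varphi_i]\psi$ is a measure on $\D(x_i,2r_i)$ with total variation at most $CN(x_i,r_i)$. Moreover,
\[
|\langle L^t(\varphi_i\psi),1\rangle|=\Big|\int\varphi_i\psi\,L1\Big|\le Cr_i^mN(x_i,r_i).
\]
Writing $f=(f-f(x_i))+f(x_i)$ in the $i$th term, we get
\[
\Big|\int f\,d\mu\Big|\le C\sum_i\omega(r_i)N(x_i,r_i)\le C\omega(2\delta)+CC_\delta\,\omega(C\epsilon).
\]
Let $\epsilon\to0$ and then $\delta\to0$. This proves (a).

(a)$\Rightarrow$(b): If $K$ is nowhere dense, then $A_L(K)=C(K)$.

(b)$\Rightarrow$(c): We use the classical Swiss cheese construction. Suppose that (c) fails. We claim that for every $x\in\Omega$ there are $\chi_r\in C_c^\infty(\Omega)$, equal to $1$ near $x$, such that
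\begin{equation}\label{Small}
\|\chi_r\|_{W^{m-1,1}}+\|L^t\chi_r\|_{L^1}\to0\quad\text{as }r\to0 .
\end{equation}
Let $\beta_r(z)=\beta((z-x)/r)$, where $\beta\in C_c^\infty(\D(0,2))$ equals $1$ on $\D(0,1)$. If $m=1$, take $\chi_r=\beta_r$. If $m=2$ and $L$ is not one-sided, then $\p(x)$ is a nonzero number by Lemma \ref{LogTerm} (b). Fix a small $r_0$, and for $r<r_0/2$ put
\[
\chi_r(z)=\beta_r(z)+(\beta_{r_0}(z)-\beta_r(z))\frac{E(x,z-x)}{\p(x)\log r}.
\]
On $\D(x,2r)$ this equals $1+(1-\beta_r)E_r(x,z-x)/(\p(x)\log r)$. It is bounded there, and its derivatives of order $j=1,2$ are $O(r^{-j}/|\log r|)$. Outside that disc, $\chi_r$, $D\chi_r$, and $L^t\chi_r$ are all $O(|z-x|^{-1}/|\log r|)$, because $b(x,\partial)$ annihilates $E(x,\cdot-x)$ there. This proves \eqref{Small}.

Choose $u_1\in C_c^\infty(\Omega)$ with $\|L^tu_1\|_{L^1}=1$, and a dense sequence $\{x_n\}$ in $\Omega$. Define $u_{n+1}=(1-\chi^{(n)})u_n$, where $\chi^{(n)}$ is one of the functions $\chi_r$ for the point $x_n$. By \eqref{Small} we can choose it so that
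\[
\|\chi^{(n)}u_n\|_{L^1}+\|L^t(\chi^{(n)}u_n)\|_{L^1}\le2^{-n-1}.
\]
Then $u_n$ converges in $L^1$ to a function $u$, and $L^tu$ is an integrable function of norm at least $\frac12$. Both are supported in $K=\bigcap\operatorname{spt}u_n$. This compact set contains no $x_n$, so it is nowhere dense. The nonzero measure $L^tu$ annihilates every solution of $Lv=0$ in a neighborhood of $K$. Hence $R_L(K)\ne C(K)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
On a neighborhood of $K$ where $\bar\partial g\ne0$, put $X=(\bar\partial g)^{-1}\bar\partial$ and $L=X^{n+1}$. The principal part of $L$ is a nonvanishing multiple of $\bar\partial^{n+1}$, so $L$ is one-sided and of order at least $2$. The set $K$ meets only finitely many components of the neighborhood. Applying Theorem A in each of them, we get $R_L(K)=A_L(K)$.

Since $Xg=1$, the solutions of $Lf=0$ on an open set are exactly the functions $\sum_{j=0}^ng^jf_j$ with $f_j$ analytic. Indeed, if $Lf=0$, then $f_n=X^nf/n!$ is analytic and $X^n(f-g^nf_n)=0$, so induction applies. Thus $A_L(K)$ is the class described in the theorem. By Runge's theorem, $R_L(K)$ is the uniform closure of $\sum_{j=0}^ng^j\operatorname{Rat}(K)$.
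\end{proof}

\end{document}
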